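# A pattern can be found in Brownian motion if and only if it can be hidden there

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitman and Tang asked which processes $Z$ on $[0,1]$ have the law of $(B_{T+u}-B_T)_{0\le u\le1}$ for some random time $T$, and which sets of paths occur as unit windows of a Brownian motion $B$. We answer both questions in general. A process can be found in $B$ exactly when inserting it at an independent uniform time gives a law absolutely continuous with respect to Wiener measure. The resulting density determines, up to constants, every optimal moment of $T$. It also defines a capacity that gives hitting probabilities within a factor 2. For ergodic self-similar processes the threshold lies at entropy rate 1. In particular, the Bessel process of dimension $\delta$ can be found if and only if $5-2\sqrt2<\delta<5+2\sqrt2$.

## 1. Introduction

Let $B$ be a two-sided standard Brownian motion in $\mathbb R^d$, with law $\mathbb P$ on the space $\Omega$ of continuous paths vanishing at 0. Let $\mathcal C$ be the corresponding space of paths on $[0,1]$, with Wiener measure $W$. Put
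$$\theta_t\omega=\omega(t+\cdot)-\omega(t),\qquad X_t=(\theta_tB)|_{[0,1]}\in\mathcal C .$$
On both spaces, $\mathcal F_{a,b}$ is the σ-field generated by the increments on $[a,b]$.

A probability measure $\mu$ on $\mathcal C$ is *embeddable* if $X_T\sim\mu$ for some finite random time $T\ge0$. The time may depend on the whole path and on extra randomness. (The extra randomness can be taken from $B|_{[0,1]}$, at the cost of adding 1 to $T$.) A Borel set $S\subset\mathcal C$ is *polar* if $\tau_S=\inf\{t\ge0:X_t\in S\}$ is a.s. infinite. By independence of disjoint blocks of $B$, a nonpolar set is hit almost surely.

Pitman and Tang [15, Questions 1.1 and 1.5] asked which laws are embeddable and which sets are polar.

### Previous results

The known answers concern particular processes in dimension one.

- Laws $\mu\ll W$, the meander, the co-meander and the three-dimensional Bessel process are embeddable [15]. So is the Brownian bridge [16].
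- The normalized excursion, the reflected bridge, first passage bridges, the Vervaat transform of Brownian motion and Vervaat bridges with negative endpoint are not embeddable [15].
- Unbiased embeddings of a position and of an excursion of random length were constructed in [10, 11].

Rost [17] characterizes the stopping distributions of a general Markov process in terms of all its excessive functions. Abstract representation theorems for measures that charge no polar set appear in [3, 9]. Capacity estimates are classical for Markov processes with a Green kernel [2, 6]. They do not directly apply to $X$, whose transition laws at times $t<1$ are singular. A potential theory for $X$ is requested in [15, §4].

A separate literature asks when a signal started at a random time can be detected in white noise. For the signal $c\sqrt u$, Davis and Monroe [5] proved absolute continuity for $0<c<2$ and singularity for $c>\sqrt8$. Yaskov [20] completed this result. Shamov [18] identified absolute continuity of randomized shifts with the existence of subcritical Gaussian multiplicative chaos. We show that detection and embedding are the same problem, for every law.

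### Results

For $w\in\mathcal C$, let $\mathbb P_t^w$ be the law of $B$ after its increments on $[t,t+1]$ are replaced by those of $w$. For a finite measure $\mu$ on $\mathcal C$ put
$$\mathbb P^\mu_t=\int\mathbb P_t^w\,\mu(dw),\qquad \Pi\mu=\int_0^1\mathbb P_t^\mu\,dt .$$
Thus $\Pi\mu$ describes Brownian motion with a sample of $\mu$ planted at a uniform time. For a finite measure $Q$ on $\Omega$, let $\|Q\|_p$ be the $L^p(\mathbb P)$ norm of $dQ/d\mathbb P$, with $\|Q\|_p=\infty$ if there is no density.

**Theorem 1 (all embeddable laws).** *For a probability measure $\mu$ on $\mathcal C$, the following are equivalent.*

- *(a) $\mu$ is embeddable.*
- *(b) $\Pi\mu\ll\mathbb P$.*
- *(c) $\mu$ charges no polar set.*
- *(d) $\mu$ is embedded by a time $T$ such that $T+1$ is a randomized stopping time of $B$.*
- *(e) $\theta_TB\sim\mathbb P_0^\mu$ for some real-valued random time $T$. That is, the pattern can be found with independent Brownian surroundings.*

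The main point is (b), which involves no random times or exceptional sets.

**Theorem 2 (optimal waiting time).** *For each $q>0$ there are constants $c_q,C_q\in(0,\infty)$ such that, for every probability measure $\mu$ on $\mathcal C$,*
$$c_q\|\Pi\mu\|_{1+q}^{1+q}\ \le\ \inf_{T:\,X_T\sim\mu}\mathbb E(1+T)^q\ \le\ C_q\|\Pi\mu\|_{1+q}^{1+q}.$$

For $\alpha>0$, define energy and capacity by
$$\mathcal E_\alpha(\mu)=\Big\|\int_0^\infty\alpha e^{-\alpha t}\,\mathbb P_t^\mu\,dt\Big\|_2^2,\qquad \operatorname{Cap}_\alpha(S)=\sup\{1/\mathcal E_\alpha(\mu):\ \mu(S)=\mu(\mathcal C)=1\}.$$
If $\mu=fW$, the energy equals $\alpha\int_0^\infty e^{-\alpha t}\,\mathbb E[f(X_0)f(X_t)]\,dt$. This is the continuum version of the overlap form used for discrete patterns in [15, Proposition 4.1]. The energy is finite exactly when $\|\Pi\mu\|_2<\infty$. So Theorem 2 says that *a law can be embedded in finite expected time if and only if it has finite energy*.

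**Theorem 3 (all polar sets).** *For every Borel set $S\subset\mathcal C$ and every $\alpha>0$,*
$$\tfrac12\operatorname{Cap}_\alpha(S)\le\mathbb E e^{-\alpha\tau_S}\le\operatorname{Cap}_\alpha(S).$$

For scale-invariant processes, embeddability is governed by one number. Let $(Z_u)_{u\ge0}$ be a continuous process with $Z_0=0$, whose law is invariant and ergodic under the flow $\Sigma_yw(u)=e^{y/2}w(e^{-y}u)$. Let $\mu$ be its law on $[0,1]$, and let $H(y)$ be the relative entropy of $\mu$ with respect to $W$ on $\mathcal F_{e^{-y},1}$. Since $W$ has independent increments, $H$ is superadditive. Define
$$h=\lim_{y\to\infty}H(y)/y=\sup_{y>0}H(y)/y\in[0,\infty].$$
Let $\mathcal G$ be the set of $w\in\mathcal C$ such that $v^{-1}\int_0^v\delta_{\Sigma_yw}\,dy\to\mu$ weakly as $v\to\infty$. These are the paths that look like $Z$ at small scales. The ergodic theorem gives $\mu(\mathcal G)=1$.

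**Theorem 4 (entropy threshold).** *If $h<1$, then $\mu$ is embeddable and*
$$\dim_H\{t\ge0:X_t\in\mathcal G\}=1-h\quad\text{a.s.}$$
*If $h>1$, then $\mathcal G$ is polar and $\mu$ is not embeddable.*

Theorem 4 makes no claim at $h=1$. We decide that case for two families. From here to the end of the introduction, $d=1$.

**Corollary 5.** *(i) The Bessel process of dimension $\delta>0$ started at 0 is embeddable if and only if*
$$5-2\sqrt2<\delta<5+2\sqrt2 .$$
*For $\delta>2$ its entropy rate is $h=(\delta-1)^2/(8(\delta-2))$.*

*(ii) The process $B_u+c\sqrt u$ is embeddable if and only if $c^2<8$.*

So a linear Brownian path contains the modulus of $n$-dimensional Brownian motion exactly for $n=3,4,5,6,7$. Part (ii) corresponds, through Theorem 1, to the detection threshold of [5, 20].

We also settle two specific problems from [15]. The first is posed at the end of its §3.5.

**Corollary 6.** *The co-meander and the three-dimensional Bessel process can be embedded with $\mathbb ET<\infty$. For both, $\mathbb ET=\infty$ whenever $T+1$ is a randomized stopping time.*

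For the second, fix $\lambda<0$ and integers $\lambda_n\sim\lambda\sqrt n$ with the parity of $n$. Let $T_n$ be the number of steps of simple random walk until the last $n$ steps form a walk that first reaches $\lambda_n$ at time $n$. It is shown in [15] that $cn\le\mathbb ET_n\le Cn^{5/4}$, and an exponent strictly between 1 and $5/4$ is suggested. The correction is in fact logarithmic.

**Theorem 7.** $\displaystyle \mathbb ET_n\sim\frac{e^{\lambda^2/2}}{\sqrt{8\pi}\,|\lambda|}\,n\log n.$

## 2. Two lemmas

Write $Q(F)=\int F\,dQ$, and let $p'$ be the exponent conjugate to $p\in(1,\infty)$.

The path obtained by planting $w$ in $\omega$ at time $t$ is a continuous function of $(t,w,\omega)$. Hence $(t,\mu)\mapsto\mathbb P^\mu_t$ is weakly continuous. Also
$$\|Q\|_p=\sup\{Q(F):F\ge0\text{ bounded and continuous},\ \|F\|_{p'}\le1\},\tag{1}$$
so $\|\cdot\|_p$ is weakly lower semicontinuous (l.s.c.).

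The first lemma controls resampling outside a window, however the window is chosen. Its proof is the iteration of Doob's inequality used by Cairoli [4].

**Lemma 8.** *Let $F\ge0$ be bounded and l.s.c. on $\Omega$, and put $F^*(\omega)=\sup_{t\in\mathbb R}\mathbb P_t^{X_t(\omega)}(F)$. Then $\|F^*\|_{p'}\le p^2\|F\|_{p'}$.*

*Proof.* The function $t\mapsto\mathbb P_t^{X_t(\omega)}(F)$ is l.s.c., so the supremum may be taken over rational $t$. Put $M=\sup_{s\in\mathbb Q}\mathbb E[F\mid\mathcal F_{-\infty,s}]$. For rational $t$, independence of increments gives, a.s.,
$$\mathbb P_t^{X_t}(F)=\mathbb E[F\mid\mathcal F_{t,t+1}]=\mathbb E\big[\mathbb E[F\mid\mathcal F_{-\infty,t+1}]\,\big|\,\mathcal F_{t,\infty}\big]\le\mathbb E[M\mid\mathcal F_{t,\infty}].$$
Doob's inequality, backward and then forward, gives $\|F^*\|_{p'}\le p\|M\|_{p'}\le p^2\|F\|_{p'}$. ∎

**Lemma 9.** *Let $\mu$ be a finite measure with $\Pi\mu\ll\mathbb P$. There is an a.s. unique random Radon measure $\kappa$ on $[0,\infty)$ such that*
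$$\mathbb P(d\omega)\,\kappa(\omega,dt)=\mathbb P_t^\mu(d\omega)\,dt .$$
*It has the following properties.*

1. *$\mathbb E\int_Jf(X_t)\,\kappa(dt)=|J|\,\mu(f)$ for Borel $J$ and $f\ge0$. In particular, if $S$ carries $\mu$, then $\{t:X_t\in S\}$ a.s. carries $\kappa$.*
2. *$\kappa(s+\cdot)$ has the law of $\kappa$, for every $s\ge0$.*
3. *$\kappa[0,t]$ is $\mathcal F_{0,t+1}$-measurable up to null sets.*

*Proof.* Restrict the right side to $t\in[n,n+1)$. Its $\omega$-marginal is a shift of $\Pi\mu$, hence absolutely continuous. Disintegration gives existence and uniqueness. Property 1 follows from the definition, and property 2 from uniqueness.

Finally, $\kappa[0,t]$ is the density of $\int_0^t\mathbb P_s^\mu\,ds$. Under this measure the increments outside $[0,t+1]$ are Brownian and independent of those inside. This gives property 3. ∎

## 3. Proofs of Theorems 1 and 2

Suppose that $X_T\sim\mu$, and put $N=\lfloor T\rfloor$. For $F$ as in Lemma 8, the function $\bar F=\int_{-1}^1F\circ\theta_v\,dv$ is bounded and l.s.c. Put $G=(\bar F)^*$. For all $s\in[0,1]$ and $w\in\mathcal C$,
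$$\Pi\delta_w(F)=\int_0^1\mathbb P_s^w(F\circ\theta_{s-u})\,du\le\mathbb P_s^w(\bar F).$$
Take $s=T-N$ and $w=X_T=X_s(\theta_NB)$, and average. Together with Lemma 8 this gives
$$\Pi\mu(F)\le\mathbb E\,G(\theta_NB),\qquad\|G\|_{p'}\le2p^2\|F\|_{p'}.\tag{2}$$

### Proof of Theorem 1

**(a)⇒(b).** Apply (2) with $p=2$ and $F=1_O$, where $O$ is open. Since $G\le2$ and each $\theta_jB$ has law $\mathbb P$,
$$\Pi\mu(O)\le2\,\mathbb P(T\ge n)+8n\,\mathbb P(O)^{1/2}\qquad(n\ge1).$$
A null set is contained in open sets of arbitrarily small probability. Its $\Pi\mu$-measure is therefore at most $2\mathbb P(T\ge n)$ for every $n$, and so is zero.

**(c)⇒(b).** Let $\mathcal N$ be a Borel $\mathbb P$-null set, and let $S$ be the Borel set $\{w:\Pi\delta_w(\mathcal N)>0\}$. If $S$ were nonpolar, the measurable selection theorem would give a random time $T$ with $X_T\in S$ a.s. The law $\mu'$ of $X_T$ would satisfy $\Pi\mu'(\mathcal N)>0$, contradicting (a)⇒(b). So $S$ is polar. Hence $\mu(S)=0$ and $\Pi\mu(\mathcal N)=0$.

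**(b)⇒(d).** Take $\kappa$ from Lemma 9 and an independent standard exponential variable $\mathbf e$. Put
$$\sigma=\inf\{t\in[0,1]:\kappa[0,t]\ge\mathbf e\}.$$
Then $\sigma+1$ is a randomized stopping time, possibly infinite. Given $B$, the law of $\sigma$ on $[0,1]$ dominates $e^{-\kappa[0,1]}\kappa(dt)$. By Lemma 9(1), $\mu$ has a density $f$ with respect to $\nu=\mathbb P(\sigma\le1,\ X_\sigma\in\cdot)$.

Repeat this experiment on the blocks $[2j,2j+2]$, $j\ge0$. We obtain i.i.d. proposals $V_j$, each available as soon as its window ends. A failed experiment gives a cemetery value, where we set $f=0$.

Now use the filling scheme, as in [15, 17]. Put
$$c_0=0,\qquad s_j=1-\nu(f\wedge c_j),\qquad c_{j+1}=c_j+s_j .$$
If stage $j$ is reached, accept $V_j$ with probability $(f\wedge c_{j+1}-f\wedge c_j)(V_j)/s_j$. By induction, stage $j$ is reached with probability $s_j$, and a proposal accepted before stage $j$ has sub-probability law $(f\wedge c_j)\nu$.

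The sequence $s_j$ decreases. A positive limit would force $c_j\to\infty$ and hence $s_j\to0$, so the limit is 0. Thus some proposal is accepted a.s., and it has law $\mu$.

**(b)⇒(e).** Thorisson's theorem [19] states that if two laws on $\Omega$ agree on shift-invariant events, then one is obtained from the other by a random shift. For an invariant event $A$ we have $\mathbb P(A)\in\{0,1\}$, so (b) gives $\mathbb P_0^\mu(A)=\Pi\mu(A)=\mathbb P(A)$.

The implications (d)⇒(a)⇒(c) are immediate. So is (e)⇒(c), since by stationarity a polar set is not hit at negative times either. ∎

### Proof of Theorem 2

Put $p=1+q$.

**Lower bound.** Let $X_T\sim\mu$ and $\pi_n(B)=\mathbb P(N=n\mid B)$. By stationarity,
$$\mathbb E\,G(\theta_NB)=\mathbb E[G\,\xi],\qquad\text{where }\ \xi=\sum_{n\ge0}\pi_n\circ\theta_{-n}.$$
For $a_n\in[0,1]$, the mean value theorem applied to partial sums gives $(\sum_na_n)^p\le p\sum_n(n+1)^qa_n$. Hence $\mathbb E\xi^p\le p\,\mathbb E(1+T)^q$. By (1), (2) and Hölder's inequality,
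$$\|\Pi\mu\|_p^p\le p\,(2p^2)^p\,\mathbb E(1+T)^q .$$

**Upper bound.** We use the Poisson sampling rule of [12]. Moment bounds for sampling from an i.i.d. sequence are studied in [13].

Assume that $L=d\Pi\mu/d\mathbb P$ lies in $L^p$. It depends only on the path on $[0,2]$. Let $Y_j=(\theta_{2j-2}B)|_{[0,2]}$ for $j\ge1$. Let $\Gamma_1<\Gamma_2<\cdots$ be an independent unit-rate Poisson process. Let $K$ minimize $\Gamma_j/L(Y_j)$, and call the minimum $\eta$.

The points $(\Gamma_j/L(Y_j),Y_j)$ with $L(Y_j)>0$ form a Poisson process of intensity $ds\otimes Q$, where $Q$ is the law of the path on $[0,2]$ under $\Pi\mu$. So $Y_K\sim Q$, and $\eta$ is a standard exponential variable independent of $Y_K$.

Given $(\eta,Y_K)$, the other points $(\Gamma_j,Y_j)$ form a Poisson process with the original intensity restricted to $\{(\gamma,y):\gamma>\eta L(y)\}$. Thus $K-1$ is conditionally Poisson, with mean at most $\Gamma_K=\eta L(Y_K)$. Therefore
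$$\mathbb EK^q\le C\big(1+\mathbb E\eta^q\,\mathbb EL(Y_K)^q\big)\le C'\|L\|_p^p .$$

Finally, sample $V\in[0,1]$ from the conditional law of the planting time given that the planted path is $Y_K$. The window of $Y_K$ at $V$ has law $\mu$. So $T=2K-2+V$ embeds $\mu$, and $1+T\le2K$. ∎

## 4. Proof of Theorem 3

Let $\zeta$ be an independent exponential time of rate $\alpha$, so that $\mathbb Ee^{-\alpha\tau_S}=\mathbb P(\tau_S\le\zeta)$.

**Lower bound.** Let $\mu$ be a probability measure on $S$ of finite energy. Lemma 9 applies, and for $v\ge0$ it gives
$$\mathbb E\Big(\int_{[v,\infty)}e^{-\alpha t}\kappa(dt)\Big)^2=e^{-2\alpha v}\,\mathcal E_\alpha(\mu)/\alpha^2 .$$
Integrate the identity
$$e^{-\alpha(s\vee t)}=e^{-\alpha(s+t)}\Big(1+\int_0^{s\wedge t}\alpha e^{\alpha v}dv\Big)$$
against $\kappa(ds)\kappa(dt)$ and take expectations. The result is $\mathbb E(\kappa[0,\zeta]^2)=2\mathcal E_\alpha(\mu)/\alpha^2$. Also $\mathbb E\kappa[0,\zeta]=1/\alpha$. By Cauchy–Schwarz,
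$$\mathbb P(\tau_S\le\zeta)\ge\mathbb P(\kappa[0,\zeta]>0)\ge\frac1{2\mathcal E_\alpha(\mu)} .$$

**Upper bound for compact $S$.** Suppose $c=\mathbb Ee^{-\alpha\tau_S}>0$. We construct the classical last-exit measure in discrete time and pass to a limit.

Let $S_m$ be the closed $1/m$-neighbourhood of $S$. For $\varepsilon>0$, the sequence $\xi_j=X_{j\varepsilon}$ is a stationary Markov chain. Put $\rho=e^{-\alpha\varepsilon}$. Let $\sigma$ and $\sigma^+$ be the first indices $j\ge0$ and $j\ge1$, respectively, with $\xi_j\in S_m$. By continuity of $X$, we can choose $\varepsilon=\varepsilon_m\le1/m$ so that $c_m:=\mathbb E\rho^\sigma\ge c-1/m$. Define
$$f(w)=1_{S_m}(w)\,\mathbb E[1-\rho^{\sigma^+}\mid\xi_0=w],\qquad A=\sum_{j\ge0}\rho^jf(\xi_j).$$
The Markov property and telescoping over successive visits to $S_m$ give
$$\mathbb E[A\mid\xi_0]=\mathbb E[\rho^\sigma\mid\xi_0]\le1 .$$
Consequently $W(f)=(1-\rho)c_m$, and
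$$\mathbb EA^2\le2\sum_j\rho^{2j}\,\mathbb E\Big[f(\xi_j)\sum_{i\ge0}\rho^if(\xi_{j+i})\Big]\le\frac{2W(f)}{1-\rho^2}=\frac{2c_m}{1+\rho}.$$

For large $m$, put $\mu_m=fW/W(f)$ and $Q_m=\sum_j(1-\rho)\rho^j\,\mathbb P^{\mu_m}_{j\varepsilon}$. The density of $Q_m$ is $A/c_m$. Hence $\limsup_m\|Q_m\|_2^2\le1/c$.

Moving mass a distance at most $1/m$ turns $\mu_m$ into a probability measure on the compact set $S$. So a subsequence of $(\mu_m)$ converges weakly to a probability measure $\mu$ on $S$. Along this subsequence, $Q_m\to\int_0^\infty\alpha e^{-\alpha t}\mathbb P_t^\mu\,dt$ weakly. By (1), $\mathcal E_\alpha(\mu)\le1/c$, as required.

**Upper bound for Borel $S$.** We may assume that $S$ is nonpolar. Measurable selection gives a time $T\le\tau_S+\varepsilon$ with $X_T\in S$ a.s. Choose a compact $K\subset S$ with $\mathbb P(X_T\notin K)<\varepsilon$. Then
$$\operatorname{Cap}_\alpha(S)\ge\operatorname{Cap}_\alpha(K)\ge\mathbb Ee^{-\alpha\tau_K}\ge e^{-\alpha\varepsilon}\,\mathbb Ee^{-\alpha\tau_S}-\varepsilon .$$
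Let $\varepsilon\to0$. ∎

## 5. Two practical tests

The first test gives embeddability for laws that may be singular at both ends of the window.

**Proposition 10.** *Suppose that, for each $k\ge1$, the finite measure $\mu$ has a density $\ell_k$ with respect to $W$ on $\mathcal F_{2^{-k},1-2^{-k}}$.*

*(i) There is an absolute constant $C$ such that, for every interval $J\subset[0,1]$,*
$$\Big\|\int_J\mathbb P_t^\mu\,dt\Big\|_2\le C\sum_{k\ge1}\sqrt{|J|\min(|J|,2^{-k})}\ \|\ell_k\|_{L^2(W)} .$$

*(ii) Suppose $\mu$ is a probability measure and $\limsup_kk^{-1}\log_2\ell_k\le\gamma$ holds $\mu$-a.e., where $0\le\gamma<1$. Then $\mu$ is embeddable. Moreover, $\dim_H\{t\ge0:X_t\in S\}\ge1-\gamma$ a.s. for every Borel $S$ with $\mu(S)>0$.*

*Proof.* (i) The variable $M_k=\int_J\ell_k(X_t)\,dt$ is the density of $\int_J\mathbb P_t^{\ell_kW}dt$. The measure $\ell_kW$ is obtained from $\mu$ by making the increments within $2^{-k}$ of the two ends Brownian. It converges weakly to $\mu$. By (1), it suffices to bound $\sup_k\|M_k\|_2$.

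We extend the window one end at a time. Let $\tilde\ell_k$ be the density on $\mathcal F_{2^{-k},1-2^{-k-1}}$. Put $D=\tilde\ell_k-\ell_k$ and $D'=\ell_{k+1}-\tilde\ell_k$. Both have $L^2$ norm at most $\|\ell_{k+1}\|_2$, and
$$\mathbb E[D(X_t)\mid\mathcal F_{-\infty,t+1-2^{-k}}]=0,\qquad\mathbb E[D'(X_t)\mid\mathcal F_{t+2^{-k},\infty}]=0 .$$
Hence $D(X_s)$ and $D(X_t)$ are orthogonal when $|s-t|\ge2^{-k}$, and likewise for $D'$. It follows that
$$\|M_{k+1}-M_k\|_2\le2\sqrt{|J|\min(|J|,2^{1-k})}\,\|\ell_{k+1}\|_2 .$$
Sum over $k$, noting that $M_1=|J|\ell_1$ is constant.

(ii) Fix $\gamma'\in(\gamma,1)$. For $M$ large, the restriction $\mu'$ of $\mu$ to $S\cap\{\ell_k\le M2^{\gamma'k}\text{ for all }k\}$ is nonzero. Its densities satisfy $\ell_k'\le\ell_k$ and vanish a.e. on $\{\ell_k>M2^{\gamma'k}\}$. Thus $\|\ell'_k\|_2^2\le M2^{\gamma'k}$.

By (i), Lemma 9 applies to $\mu'$, and its random measure satisfies $\mathbb E(\kappa(J)^2)\le C'|J|^{2-\gamma'}$. Summing over dyadic intervals gives
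$$\mathbb E\iint_{[0,1]^2}|s-t|^{-\beta}\kappa(ds)\kappa(dt)\le C''\sum_{n\ge0}2^{n(\beta+\gamma'-1)}<\infty\qquad(0<\beta<1-\gamma').$$
With positive probability $\kappa[0,1]>0$. On that event, Frostman's criterion gives $\dim_H\{t\in[0,1]:X_t\in S\}\ge1-\gamma'$. Independent repetition on the blocks $[2j,2j+2]$ makes this bound almost sure on $[0,\infty)$. Now let $\gamma'\downarrow\gamma$.

In particular, $\mu$ charges no polar set, so it is embeddable by Theorem 1. ∎

The second test gives obstructions. Let $Z\sim\mu$. Suppose that, for each $r\in(0,1)$, the process $(Z_{r+u}-Z_r)_{0\le u\le1-r}$ has a density $g_r$ with respect to Wiener measure. We regard $g_r$ as a function on $\mathcal C$ that depends only on $w|_{[0,1-r]}$.

**Proposition 11.** *Assume that $g_r(w)\in[0,\infty]$ is jointly measurable and l.s.c. in $w$. Put $U(w)=\int_0^1g_r(w)\,dr$.*

*(i) The set $\{U=\infty\}$ is polar.*

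*(ii) If $X_T\sim\mu$ and $T+1$ is a randomized stopping time, then $\sup_wU(w)\le\mathbb E(T+1)$.*

*Proof.* By Fatou's lemma, $U$ is l.s.c.

(i) Put $g_r=1$ for $r\ge1$. For $s<t$, the density of $\mathbb P_s^\mu$ on $\mathcal F_{t,\infty}$ is $g_{t-s}(X_t)$. Hence, for $t\in[0,1]$, the density of $\int_{-1}^t\mathbb P_s^\mu\,ds$ on $\mathcal F_{t,\infty}$ is $U(X_t)+t$.

As $t$ decreases, these measures decrease and the σ-fields increase. So $U(X_t)+t$ is a nonnegative supermartingale in reversed time, and it is a.s. bounded over rational $t\in[0,1]$. Lower semicontinuity extends the bound to all $t\in[0,1]$. Stationarity finishes the proof.

(ii) By the strong Markov property at $T+1$, the law of $X_{T+r}$ is $g_rW$. Also, the event $\{T+1>t\}$ is independent of $X_t$. So for Borel $A\subset\mathcal C$,
$$\int_AU\,dW=\mathbb E\int_T^{T+1}1_A(X_t)\,dt\le\mathbb E\int_0^{T+1}1_A(X_t)\,dt=W(A)\,\mathbb E(T+1).$$
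The open set $\{U>\mathbb E(T+1)\}$ is therefore $W$-null, and hence empty. ∎

## 6. Proof of Theorem 4

**Embedding and the lower bound on dimension.** Assume $h<1$, so that every $H(y)$ is finite. In an ergodic flow, the map $\Sigma_m$ is ergodic for all but countably many $m$. Fix such an $m>0$.

The increments of $\Sigma_{jm}Z$ on $[e^{-m},1]$, for $j\ge0$, form a stationary ergodic sequence. Under $W$ they are i.i.d. Barron's theorem [1] says that, for a stationary ergodic sequence in a standard Borel space with densities relative to an i.i.d. law, the normalized log-density converges a.s. to the relative entropy rate. Thus the density $L_n$ of $\mu$ on $\mathcal F_{e^{-mn},1}$ satisfies
$$n^{-1}\log L_n\to mh\qquad\mu\text{-a.e.}$$

Let $n(k)$ be the least $n$ with $e^{-mn}\le2^{-k}$. Then $\mu(\ell_k/L_{n(k)})\le1$. By Borel–Cantelli, $\ell_k\le k^2L_{n(k)}$ for all large $k$, $\mu$-a.e. So Proposition 10(ii) applies with $\gamma=h$ and $S=\mathcal G$.

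**Polarity and the upper bound on dimension.** We may assume $h>0$. Let $0<h'<h$, and choose $m$ with $H(m)>mh'$. The variational formula for relative entropy gives a bounded Lipschitz function $\phi$ of the increments on $[e^{-m},1]$ such that $W(e^\phi)=1$ and $\mu(\phi)>mh'$. Put
$$\Phi_n(w)=\frac1m\int_0^{mn}\phi(\Sigma_yw)\,dy=\frac1m\int_0^m\sum_{j=0}^{n-1}\phi(\Sigma_{y+jm}w)\,dy .$$
This function has three properties.

- $W(e^{\Phi_n})\le1$, by Jensen's inequality and independence of the summands.
- $\Phi_n$ is Lipschitz in the uniform norm, with constant $O(e^{mn/2})$.
- $\Phi_n(w)/n\to\mu(\phi)$ for every $w\in\mathcal G$.

Take a grid in $[0,1]$ of mesh $\varepsilon_n=n^{-2}e^{-mn}$. Call a grid point $s$ *good* if $\Phi_n(X_s)>nmh'$. By Markov's inequality, the expected number of good points is at most $2n^2e^{mn(1-h')}$.

By Lévy's modulus of continuity, a.s. $\|X_t-X_s\|_\infty=o(e^{-mn/2})$ uniformly over $s,t\in[0,1]$ with $|s-t|\le\varepsilon_n$. So each $t\in[0,1]$ with $X_t\in\mathcal G$ lies within $\varepsilon_n$ of a good point for all large $n$.

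If $h>1$, choose $h'>1$. By Borel–Cantelli there are eventually no good points, so $\mathcal G$ is polar. Since $\mu(\mathcal G)=1$, the law $\mu$ is not embeddable.

If $h<1$, the sum over $n$ of $\varepsilon_n^\beta$ times the number of good points has finite mean for every $\beta>1-h'$. So the dimension is at most $1-h'$. Let $h'\uparrow h$. ∎

## 7. Bessel processes and other examples

Suppose that $Z$ is as in Theorem 4 and $Z_t=\beta_t+\int_0^tb_s\,ds$, where $\beta$ is a Brownian motion in the filtration of $Z$. Then
$$h=\tfrac12\,\mathbb E\int_1^e|b_s|^2ds .\tag{3}$$
Indeed, by scaling and the chain rule, $H(n)=\sum_{k<n}H_k$. Here $H_k$ is the mean relative entropy of the increments on $[1,e]$ given those on $[e^{-k},1]$. By martingale convergence, $H_k$ increases to the mean relative entropy given the whole past. Föllmer's formula [7], which identifies entropy relative to Wiener measure with half the expected energy of the drift, then gives (3).

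For the critical cases we need the following fact.

**Lemma 12.** *Let $(A_v)$ be an additive functional of an ergodic flow $(\Sigma_v)$, that is, $A_{v+y}=A_v+A_y\circ\Sigma_v$. Assume that $A_1$ is integrable and $\mathbb EA_1\ge0$. Then, for every finite random variable $\Delta$ and every $v_0\ge0$,*
$$\int_{v_0}^\infty\exp(A_v+\Delta\circ\Sigma_v)\,dv=\infty\quad\text{a.s.}$$

*Proof.* Let $I$ be the integral from 0. The integral from $v_0$ equals $e^{A_{v_0}}\,I\circ\Sigma_{v_0}$. Hence $\{I<\infty\}\subset\{I\circ\Sigma_{v_0}<\infty\}$. These events have equal probability, so $\{I<\infty\}$ is invariant up to null sets.

Suppose it has probability 1. Then $\xi=A_1+\log I\circ\Sigma_1-\log I$ is strictly negative, so its Birkhoff averages under $\Sigma_1$ have a strictly negative limit. These averages differ from $A_n/n$ by a term that tends to 0 in probability. But the limit of $A_n/n$ has mean $\mathbb EA_1\ge0$, a contradiction. ∎

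### Proof of Corollary 5

Both processes are self-similar. They are ergodic because their germ σ-fields at 0 are trivial.

**(i)** Let $R$ be the Bessel process, and put $a=(\delta-1)/2$.

If $\delta<2$, then with positive probability $R$ attains its minimum on $[1/2,1]$ more than once. This event is Wiener-null, so $h=\infty$.

If $\delta\ge2$, the drift is $a/R_s$. By (3), $h=\frac12a^2\,\mathbb ER_1^{-2}$. This is infinite for $\delta=2$, and equals $(\delta-1)^2/(8(\delta-2))$ for $\delta>2$. So $h<1$ exactly when $|\delta-5|<2\sqrt2$. By Theorem 4, only the case $h=1$ remains.

Put $b=a(a-1)/2$. Girsanov's theorem gives the l.s.c. densities
$$g_r(w)=\int\mathbb P(R_r\in dx)\,1_{\{x+w>0\text{ on }[0,1-r]\}}\Big(\frac{x+w(1-r)}x\Big)^a\exp\Big(-b\int_0^{1-r}\frac{du}{(x+w(u))^2}\Big).\tag{4}$$
We show that $U(R)=\infty$ a.s. Define
$$\Delta=\int_1^\infty\big(R_u^{-2}-(2+R_u)^{-2}\big)\,du .$$
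For $0<\eta<\min(1,\delta-2)$ the integrand is at most $4R_u^{-2-\eta}$, which has mean $Cu^{-1-\eta/2}$. Thus $\Delta<\infty$ a.s.

Let $r=e^{-v}\le1/2$ and $x\in[\sqrt r,2\sqrt r]$. Splitting the integrals at $r$ and $1-r$ gives
$$\Big|\int_0^{1-r}\frac{du}{(x+R_u)^2}-\int_r^1\frac{du}{R_u^2}\Big|\le1+\int_{1/2}^1\frac{du}{R_u^2}+\Delta\circ\Sigma_v .$$
Keep only these values of $x$ in (4). Their total probability does not depend on $r$. We obtain
$$r\,g_r(R)\ge C(R)\exp\big(A_v-|b|\,\Delta\circ\Sigma_v\big),\qquad A_v=\Big(\frac a2-1\Big)v-b\int_{e^{-v}}^1\frac{du}{R_u^2},$$
where $C(R)>0$ does not depend on $r$. Moreover,
$$\mathbb EA_1=\frac a2-1-\frac b{\delta-2}=h-1=0 .$$
Since $|dr|=r\,dv$, Lemma 12 gives $U(R)=\infty$ a.s. By Proposition 11(i), $R$ is not embeddable.

**(ii)** Let $Z_u=B_u+c\sqrt u$ and $k(u)=c/(2\sqrt u)$. By (3), $h=c^2/8$, so again only the case $h=1$ remains. With $r=e^{-v}$,
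$$g_r(w)=\exp\Big(\int_0^{1-r}k(u+r)\,dw(u)-\frac{c^2v}8\Big).$$
The integral is defined by integration by parts, so it is continuous in $w$. Put
$$\Delta=\int_0^\infty\big(k(u+1)-k(u)1_{u>1}\big)\,dZ_u,\qquad A_v=\int_{e^{-v}}^1k\,dZ-\Big(1+\frac{c^2}8\Big)v .$$
Then
$$\log(r\,g_r(Z))=A_v+\Delta\circ\Sigma_v-\int_{1-r}^1k(u+r)\,dZ_u-\int_1^\infty\big(k(u+r)-k(u)\big)\,dZ_u .$$
Integration by parts shows that the last two terms are a.s. bounded over $r\le1/2$. Since $\mathbb EA_1=h-1=0$, we conclude as in (i). ∎

### Proof of Corollary 6

The co-meander has density $R_1^{-2}$ with respect to the three-dimensional Bessel process $R$; see [15, §3.5]. As in (4), the two processes have l.s.c. densities
$$g_r^\pm(w)=\sqrt{2/\pi}\;r^{-3/2}\int_m^\infty xe^{-x^2/(2r)}\,(x+w(1-r))^{\pm1}dx,\qquad m=-\min_{[0,1-r]}w .$$
The sign $+$ refers to $R$, and the sign $-$ to the co-meander.

**Stopping times.** For $w(u)=Mu$ with $M>0$, we have $g_r^+(w)\ge\sqrt{2/\pi}\,M(1-r)r^{-1/2}$. Also $g_r^-(0)=1/r$. So $\sup U=\infty$ in both cases, and Proposition 11(ii) gives $\mathbb ET=\infty$.

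**General times.** Let $r\le1/2$ and $z=m+w(1-r)$. By the reflection principle, the density of $(m,z)$ under $W$ is at most $C(m+z)e^{-z^2/2}$ on $(0,\infty)^2$. Since $xe^{-x^2/(2r)}\le C\sqrt r\,e^{-x/\sqrt r}$,
$$g_r^\pm\le Cr^{-1}e^{-m/\sqrt r}\int_0^\infty e^{-y/\sqrt r}(y+z)^{\pm1}dy .$$
This gives $g_r^+\le Cr^{-1/2}e^{-m/\sqrt r}(1+z)$, and hence $\|g_r^+\|_2^2\le Cr^{-1/2}$.

For $0<\eta<1$ we have $(y+z)^{-1}\le y^{\eta-1}z^{-\eta}$, so
$$g_r^-\le C_\eta\, r^{\eta/2-1}e^{-m/\sqrt r}z^{-\eta}.$$
Use $\eta=1/3$ against the term $m$ of the density, and $\eta=5/6$ against the term $z$. Each contributes $O(r^{-2/3})$ to $\|g_r^-\|_2^2$.

In both cases $\|\ell_k\|_2\le\|g^\pm_{2^{-k}}\|_2\le C2^{k/3}$. Proposition 10(i) gives $\|\Pi\mu\|_2<\infty$, and Theorem 2 gives an embedding with finite mean. ∎

The same argument embeds the Brownian bridge to any fixed endpoint in finite expected time. Its densities satisfy $g_r\le Cr^{-1/2}$, and hence $\|g_r\|_2^2\le Cr^{-1/2}$.

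## 8. Proof of Theorem 7

Let $(S_l)$ be simple random walk. Let $q_l(x)$ be the probability that it first reaches $x<0$ at time $l$, and put $q_l(x)=0$ for $x\ge0$. The hitting time theorem gives $q_l(x)=\frac{|x|}l\mathbb P(S_l=x)$ for $x<0$. By the local limit theorem, uniformly over $|x|\le l$ with the parity of $l$,
$$q_l(x)=l^{-1}\psi(x/\sqrt l)+O(l^{-3/2}),\qquad\psi(y)=\sqrt{2/\pi}\,\max(-y,0)\,e^{-y^2/2}.\tag{5}$$
Let $\mathcal A$ be the set of walks of length $n$ that first reach $\lambda_n$ at time $n$. Its probability is $p_n=q_n(\lambda_n)\sim\psi(\lambda)/n$. Put $a_n=p_n\mathbb ET_n$, which is finite. It suffices to prove that $a_n\sim(\log n)/(2\pi)$.

**An identity for $a_n$.** Let $w^*\in\mathcal A$ be the first pattern observed. Count the indices $0\le j<T_n$ for which steps $j+1,\dots,j+n$ form an element of $\mathcal A$. The event $\{T_n>j\}$ is independent of these steps, so the count has mean $a_n$.

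Only the indices $j=T_n-n+l$ with $0\le l<n$ can contribute. For $l\ge1$, such an index contributes exactly when $w^*(l)<0$ and the fresh walk after $T_n$ first reaches $w^*(l)$ at time $l$. By (5),
$$a_n=1+\mathbb E\sum_{l=1}^{n-1}q_l(w^*(l))=\mathbb E\Psi(w^*)+O(1),\qquad\Psi(w)=\sum_{1\le l\le n/2}\frac{\psi(w(l)/\sqrt l)}l .\tag{6}$$

**The law of $w^*$.** The same count for a single pattern gives $\mathbb P(w^*=w)\le2^{-n}\mathbb ET_n$. Sum this over the possible second halves of $w$, using $q_l\le C/l$. It follows that the first $\lfloor n/2\rfloor$ steps of $w^*$ have density at most $Ca_n$ with respect to simple random walk.

**Concentration.** Let $\mathsf N$ be standard normal. Then $\mathbb E\psi(\mathsf N)=1/(2\pi)$. Since $\psi$ has bounded variation, the Berry–Esseen theorem gives
$$\mathbb E\Psi(S)=\frac{\log n}{2\pi}+O(1).$$
Since $\psi$ is Lipschitz, changing step $i$ changes $\Psi$ by $O(i^{-1/2})$. The bounded differences inequality then gives $\mathbb E|\Psi(S)-\mathbb E\Psi(S)|^4\le C\log^2n$.

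Combining this with (6), the density bound and Jensen's inequality, we get
$$\Big|a_n-\frac{\log n}{2\pi}\Big|\le C+C\,(a_n\log^2n)^{1/4}.$$
This forces $a_n=O(\log n)$, and then $a_n=\frac{\log n}{2\pi}+O(\log^{3/4}n)$. Dividing by $p_n$ proves the theorem. ∎

## References

1. A. R. Barron, The strong ergodic theorem for densities: generalized Shannon–McMillan–Breiman theorem, *Ann. Probab.* 13 (1985).
2. I. Benjamini, R. Pemantle and Y. Peres, Martin capacity for Markov chains, *Ann. Probab.* 23 (1995).
3. J. Bertoin and Y. Le Jan, Representation of measures by balayage from a regular recurrent point, *Ann. Probab.* 20 (1992).
4. R. Cairoli, Une inégalité pour martingales à indices multiples et ses applications, *Séminaire de Probabilités IV* (1970).
5. B. Davis and I. Monroe, Randomly started signals with white noise, *Ann. Probab.* 12 (1984), 922–925.
6. P. J. Fitzsimmons and T. S. Salisbury, Capacity and energy for multiparameter Markov processes, *Ann. Inst. H. Poincaré Probab. Statist.* 25 (1989), 325–350.
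7. H. Föllmer, Time reversal on Wiener space, *Lecture Notes in Math.* 1158 (1986).
8. P. Mörters and Y. Peres, *Brownian Motion*, Cambridge University Press, 2010. (Background for Frostman's criterion and Lévy's modulus of continuity.)
9. D. Geman and J. Horowitz, Polar sets and Palm measures in the theory of flows, *Trans. Amer. Math. Soc.* 208 (1975), 141–159.
10. G. Last, P. Mörters and H. Thorisson, Unbiased shifts of Brownian motion, *Ann. Probab.* 42 (2014).
11. G. Last, W. Tang and H. Thorisson, Transporting random measures on the line and embedding excursions into Brownian motion, arXiv:1608.02016.
12. C. T. Li and A. El Gamal, Strong functional representation lemma and applications to coding theorems, *IEEE Trans. Inform. Theory* 64 (2018).
13. J. Liu and S. Verdú, Rejection sampling and noncausal sampling under moment constraints, *Proc. IEEE ISIT* (2018).
14. C. Dellacherie and P.-A. Meyer, *Probabilities and Potential*, North-Holland, 1978. (Background for measurable selection and disintegration.)
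15. J. Pitman and W. Tang, Patterns in random walks and Brownian motion, arXiv:1411.0041.
16. J. Pitman and W. Tang, The Slepian zero set, and Brownian bridge embedded in Brownian motion by a spacetime shift, *Electron. J. Probab.* 20 (2015), no. 61.
17. H. Rost, The stopping distributions of a Markov process, *Invent. Math.* 14 (1971).
18. A. Shamov, On Gaussian multiplicative chaos, *J. Funct. Anal.* 270 (2016).
19. H. Thorisson, Transforming random elements and shifting random fields, *Ann. Probab.* 24 (1996).
20. P. A. Yaskov, On the Davis–Monroe problem, *Russian Math. Surveys* 77 (2022), 1155–1157; Spontaneously started signals with white noise, *Teor. Veroyatnost. i Primenen.* 69 (2024), 712–728.
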